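# Exact conditions for mode switching and multimode emission in organic polariton lasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the conditions for mode switching in an organic microcavity from the Tavis–Cummings–Holstein master equation. The criterion is exact in the limit of many molecules, at any light–matter coupling and pump. The gain of an empty mode contains the term kept by second-order cumulant equations, together with a grating term of the same order that they omit. For well-separated modes at low intensity we find both ends of the switching window in closed form, and determine when slope efficiency selects the mode. For adjacent modes, open-ended coexistence or bistability replaces the narrow bimodal window of the cumulant theory. In a large high-finesse cavity, plane-wave lasing obeys a Landau-type bound at any intensity, outside an exceptional set. If the lowest threshold lies inside the band, then at low intensity no plane wave or periodic monochromatic pattern is stable. This last result needs a nondegeneracy condition, which we prove for weak vibronic coupling.

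## I. Introduction

A laser with many modes can change its emission frequency as the pump is raised or as time passes. For two modes, the outcome depends on the balance of self- and cross-saturation [1]. Cross-saturation includes scattering from the grating written into the medium by the beat of the two fields. In semiconductor lasers this makes the gain asymmetric [2] and can drive sequential switching [3]. Switching has also been traced to intermode kinetics [4] and to the coupling between field and inversion near an exceptional point [5].

For polariton condensates, related effects have mostly been studied with phenomenological equations. A reservoir can destabilize a flowing condensate [6]. Adding an energy-relaxation term produces an instability at the Landau velocity [7,8] and can move a trapped condensate to its ground state [9].

Organic polariton lasers admit a microscopic description in terms of vibrationally dressed molecules [10]. Arnardottir *et al.* [11] extended it to many modes with a second-order cumulant closure. Moilanen *et al.* [12] integrated those equations numerically and found that simultaneous lasing of two modes is confined to a narrow pump range. They attributed switching to slope efficiency at weak coupling, and to shifts of the gain and eigenmodes at strong coupling. The closure assumes spatially uniform populations. Reference [11] notes that this fails during coexistence, but expects little effect because that region is narrow. Cumulant expansions need not reproduce the large-system limit in other models [13]. Fluctuation spectra beyond this closure were computed in Ref. [14], assuming that the zero-momentum mode is the one that lases.

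In this paper we treat the model of Ref. [12] analytically, without the closure. Gratings turn out to matter as soon as one mode lases, because they change the gain of every empty mode. We obtain a single switching criterion for weak and strong coupling. We then show that the failure of single-frequency lasing need not be confined to a narrow pump window.

Section II gives the model and the criterion. Section III treats well-separated modes, Section IV large high-finesse cavities, and Section V lossy cavities. Section VI discusses the results and their limits. The appendices contain the large-system limit, the low-intensity expansion, and the solution for weak vibronic coupling.

## II. System and model

### A. Equations of motion

We take $N$ molecules, distributed uniformly in a periodic planar cavity of side $L$, with

$$
H=\sum_{\mathbf k}\omega_k a^\dagger_{\mathbf k}a_{\mathbf k}
+\sum_n\Big\{\frac{\varepsilon}{2}\sigma^z_n+\omega_v\big[b_n^\dagger b_n+\sqrt S(b_n^\dagger+b_n)\sigma_n^z\big]\Big\}
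+\frac{\Omega}{\sqrt N}\sum_{n,\mathbf k}\big(e^{i\mathbf k\cdot\mathbf r_n}a_{\mathbf k}\sigma_n^++\text{h.c.}\big).\tag{1}
$$

The modes retained have $\omega_k=\omega_0+k^2/2m$ in the band $[\omega_0,\omega_{\max}]$. Each oscillator has $N_v\ge2$ levels.

The Lindblad operators are those of Ref. [12]. Photons decay at rate $\kappa$. The operators $\sigma^+,\sigma^-,\sigma^z$ act at rates $\Gamma_\uparrow,\Gamma_\downarrow,\Gamma_z$. The operators $b+\sqrt S\sigma^z$ and $b^\dagger+\sqrt S\sigma^z$ act at rates $\gamma_v(n_b+1)$ and $\gamma_vn_b$. We assume $\Gamma_z,\gamma_v,n_b>0$, and write

$$\Gamma_0=\Gamma_\uparrow+\Gamma_\downarrow,\qquad P=\Gamma_\uparrow/\Gamma_0 .$$

Let $\mathcal L$ be the Liouvillian of one uncoupled molecule, and let $\mathcal V_\pm=-i\Omega[\sigma^\pm,\,\cdot\,]$. As $N\to\infty$ with the mode set fixed, the amplitudes $E_{\mathbf k}=\langle a_{\mathbf k}\rangle/\sqrt N$ and the local molecular state obey

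$$
i\dot E_{\mathbf k}=\Big(\omega_k-\frac{i\kappa}{2}\Big)E_{\mathbf k}+\Omega\big\langle e^{-i\mathbf k\cdot\mathbf r}\operatorname{tr}\sigma^-\rho\big\rangle,\qquad
\dot\rho=(\mathcal L+E\mathcal V_++E^*\mathcal V_-)\rho .\tag{2}
$$

Here $E(\mathbf r)=\sum_{\mathbf k}E_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$, and the brackets denote a spatial average. Equation (2) is exact in this limit (Appendix A).

We use one standard fact [15]. Suppose that the jump operators and effective Hamiltonian of a finite-dimensional Liouvillian have no common proper invariant subspace. Then the stationary state is unique and all other eigenvalues have negative real part. Our jump operators generate all vibrational operators in each electronic sector, and a nonzero field connects the sectors. The fact therefore applies to a driven molecule even at $\Gamma_0=0$. Without the field it applies to each sector separately.

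### B. Molecular response

On the electronic coherences proportional to $\sigma^+$ and $\sigma^-$, respectively, define $\mathcal G(\nu)=(-i\nu-\mathcal L)^{-1}$ and $\bar{\mathcal G}(\nu)=(i\nu-\mathcal L)^{-1}$. On electronically diagonal matrices $X$, define

$$
\chi(\nu;X)=\Omega\operatorname{tr}[\sigma^-\mathcal G(\nu)\mathcal V_+X],\qquad
\mathcal T(\nu,\nu')=\mathcal V_-\mathcal G(\nu)\mathcal V_++\mathcal V_+\bar{\mathcal G}(\nu')\mathcal V_- .\tag{3}
$$

At $\Gamma_0=0$ the Liouvillian, now called $\mathcal L_0$, has stationary states $\rho_g$ and $\rho_e$ in the two sectors. Put $\rho_p=(1-p)\rho_g+p\rho_e$ and $\chi(\nu,p)=\chi(\nu;\rho_p)$, with partial derivatives $\chi_\nu$ and $\chi_p$. Single and double primes on $\chi$ denote real and imaginary parts, and $\chi''>0$ means gain.

The quantity $\chi_p''$ is the sum of the emission and absorption line shapes. It is strictly positive, since dephasing convolves each with a Lorentzian. The transparency population $p_T(\nu)$ solves $\chi''=0$, so $dp_T/d\nu=-\chi_\nu''/\chi_p''$.

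Let $\hat n=\sigma^+\sigma^-$ and $\mathcal QX=X-(\rho_e-\rho_g)\operatorname{tr}(\hat nX)$. The vibrational distortion per unit intensity is

$$\varrho(\nu)=-\mathcal L_0^{-1}\mathcal Q\,\mathcal T(\nu,\nu)\rho_p ,$$

where the inverse acts on matrices that are traceless in both sectors. Our low-intensity results involve

$$
\chi_3=\chi(\nu;\varrho(\nu)),\qquad \alpha=\frac{\chi_p'}{\chi_p''},\qquad B=\chi_3''-\chi_p''\chi_\nu' .\tag{4}
$$

Both $\alpha$ and $B/\Omega^4$ are properties of the molecule alone.

For an untruncated oscillator at $n_b=0$, a polaron transformation gives

$$
\chi(\nu,p)=\Omega^2\sum_{n\ge0}e^{-4S}\frac{(4S)^n}{n!}\left[\frac{1-p}{x-n\omega_v+i\gamma_n}-\frac{p}{x+n\omega_v+i\gamma_n}\right],\tag{5}
$$

with $x=\nu-\varepsilon$ and $\gamma_n=2\Gamma_z+n\gamma_v/2$. As a check, take the parameters of Ref. [12] and $\nu=0.76$ eV. The first four terms give $p_T/(1-p_T)\approx0.21$, which is the threshold reported there, and $\alpha\approx1.6$.

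### C. Switching criterion

Consider a lasing state $E=\sqrt I\,e^{i(\mathbf k\cdot\mathbf r-\mu t)}$. In the co-rotating frame the molecule is in the stationary state $\rho_s$ of

$$\mathcal D=\mathcal L+i\mu[\hat n,\,\cdot\,]+\sqrt I(\mathcal V_++\mathcal V_-).$$

Let $\rho_z$ be the electronically diagonal part of $\rho_s$, and let $p=\operatorname{tr}\hat n\rho_z$. Eliminating the coherences gives

$$
[\mathcal L+I\mathcal T(\mu,\mu)]\rho_z=0,\qquad \mu-\omega_k+\frac{i\kappa}{2}=F(I,\mu)\equiv\chi(\mu;\rho_z),\qquad \kappa I=\Gamma_0(P-p).\tag{6}
$$

**Result 1.** The pair of modes $\mathbf k\pm\mathbf q$ grows if and only if

$$
D(\delta)=(\xi_+-\delta+\Pi_{11})(\xi_-+\delta+\Pi_{22})-\Pi_{12}\Pi_{21}\tag{7}
$$

has a zero with $\operatorname{Im}\delta>0$. Here $\xi_\pm=\omega_{|\mathbf k\pm\mathbf q|}-\omega_k$ and

$$
\begin{aligned}
\Pi_{11}&=\chi(\mu+\delta;\rho_z)-F+I\chi\big(\mu+\delta;\mathcal M^{-1}\mathcal T(\mu+\delta,\mu)\rho_z\big),\\
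\Pi_{12}&=I\chi\big(\mu+\delta;\mathcal M^{-1}\mathcal T(\mu,\mu-\delta)\rho_z\big),\\
\mathcal M&=-i\delta-\mathcal L-I\mathcal T(\mu+\delta,\mu-\delta).
\end{aligned}\tag{8}
$$

The other entries are $\Pi_{22}(\delta)=\Pi_{11}(-\delta^*)^*$ and $\Pi_{21}(\delta)=\Pi_{12}(-\delta^*)^*$. If the idler $\mathbf k-\mathbf q$ lies outside the band, $D$ is replaced by its first bracket.

*Derivation.* In the co-rotating frame, add $ue^{i\mathbf q\cdot\mathbf r-i\delta t}+v^*e^{-i\mathbf q\cdot\mathbf r+i\delta^*t}$ to the field. The molecular response $r$ obeys

$$(-i\delta-\mathcal D)r=(u\mathcal V_++v\mathcal V_-)\rho_s .\tag{9}$$

Its coherence blocks are

$$r_+=\mathcal G(\mu+\delta)\mathcal V_+(u\rho_z+\sqrt I\,r_z),\qquad r_-=\bar{\mathcal G}(\mu-\delta)\mathcal V_-(v\rho_z+\sqrt I\,r_z).$$

Substituting these in the diagonal block gives

$$\mathcal Mr_z=\sqrt I\,[u\,\mathcal T(\mu+\delta,\mu)+v\,\mathcal T(\mu,\mu-\delta)]\rho_z .$$

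By Section II A, $\mathcal M$ is invertible on traceless matrices for $\operatorname{Im}\delta\ge0$. Inserting $\Omega\operatorname{tr}\sigma^\mp r_\pm$ in the two field equations and using Eq. (6) yields Eq. (7). ∎

In the closure of Refs. [11,12], the correlations of an empty mode evolve in the uniform background $\rho_z$. This amounts to setting $r_z=0$, which keeps only the first two terms of $\Pi_{11}$. The omitted grating term does not vanish as $N\to\infty$. A static change of the field changes the polarization by $\delta[F(|E|^2,\mu)E]$, so

$$\Pi_{11}(0)=\Pi_{12}(0)=I\,\partial_IF,\tag{10}$$

whereas the closure gives zero for both. Below, "unstable" always means linearly unstable under Eq. (2).

## III. Switching between well-separated modes

### A. The switching window

Take two modes $j=1,2$ with linear thresholds $P=p_j$, where $p_1<p_2$, and distinct threshold frequencies $\nu_j$. Let $\kappa$, $\Gamma_0$, $I$ and $p_2-p_1$ be of order $h\to0$, with $\Omega$ arbitrary. We assume that the idler is off resonance. Define $\chi_{ll}=\chi_3(\nu_l)$ and, for $j\ne l$,

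$$
\chi_{jl}=\chi\big(\nu_j;\varrho(\nu_l)\big)+\chi\big(\nu_j;[i(\nu_l-\nu_j)-\mathcal L_0]^{-1}\mathcal T(\nu_j,\nu_l)\rho_p\big).\tag{11}
$$

Define also

$$
Z_j=\frac1{1-\chi_\nu(\nu_j)},\qquad g_j=\operatorname{Im}[Z_j\chi_p(\nu_j)],\qquad
\beta_{jl}=\frac{\kappa}{\Gamma_0}-\frac{\operatorname{Im}(Z_j\chi_{jl})}{g_j}.\tag{12}
$$

We assume ordinary thresholds, meaning $g_j>0$ and $\beta_{jj}>0$.

**Result 2.** Up to $O(h^2)$, mode $l$ lases alone with $I=(P-p_l)/\beta_{ll}$, and the amplitude of mode $j$ then grows at the rate

$$\lambda_{j|l}=g_j\,(P-p_j-\beta_{jl}I).\tag{13}$$

*Derivation.* By the first of Eqs. (6), $\rho_z$ differs from the undriven stationary state at pump $p$ by $I\varrho(\nu_l)+O(h^2)$. At fixed $\delta\neq0$ we have $\mathcal M=-i\delta-\mathcal L_0+O(h)$ and $\Pi_{12}\Pi_{21}=O(h^2)$. The root of Eq. (7) near $\nu_j$ is therefore

$$\mu+\delta=\nu_j+Z_j\big[\chi_p\,(p-p_j)+I\chi_{jl}\big]+O(h^2).$$

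Its imaginary part, with $p=P-\kappa I/\Gamma_0$, is Eq. (13). The same expansion of Eq. (6), with $\mu$ real, gives $I$. ∎

Equation (13) has the form of Lamb's criterion [1], with microscopic coefficients. Mode 2 starts to grow in the presence of mode 1 at intensity $I_{\rm on}$. Mode 1 stops growing in the presence of mode 2 at $I_{\rm off}$. When the denominators are positive,

$$
I_{\rm on}=\frac{p_2-p_1}{\beta_{11}-\beta_{21}},\qquad I_{\rm off}=\frac{p_2-p_1}{\beta_{12}-\beta_{22}},\qquad
P_{\rm off}-P_{\rm on}=\frac{(p_2-p_1)\det\beta}{(\beta_{11}-\beta_{21})(\beta_{12}-\beta_{22})}.\tag{14}
$$

For $\det\beta>0$ neither mode can lase alone inside the window. For $\det\beta<0$ each resists the other, so the switch is hysteretic.

The slope efficiencies are $1/\beta_{ll}$, and the two output curves cross at $I=(p_2-p_1)/(\beta_{11}-\beta_{22})$. Both ends of the window lie at this crossing only if $\beta_{12}=\beta_{11}$ and $\beta_{21}=\beta_{22}$. The slope-efficiency rule is thus exact only when the saturation of a mode does not depend on which mode lases.

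The mechanisms distinguished in Ref. [12] both appear in

$$\operatorname{Im}(Z_j\chi_{jl})=\chi_{jl}''\operatorname{Re}Z_j+\chi_{jl}'\operatorname{Im}Z_j .$$

The first term is the change of the gain. The second is the shift of the eigenmode along a sloping gain spectrum, and is smaller by a factor of order $\Omega^2$ at weak coupling.

As an estimate, a seed of one photon becomes macroscopic after a time $\ln N/(2\lambda_{2|1})$. Since $\lambda_{2|1}$ vanishes linearly at $P_{\rm on}$, this agrees with the vanishing switching rate in Fig. 3 of Ref. [12].

### B. Adjacent modes

Now let $\Delta=\nu_2-\nu_1$ be small, with $h\ll|\Delta|$. Since the two thresholds agree to leading order, the modes straddle a stationary point of $p_T$. There $\chi_\nu$ is real.

The closure drops the second term of Eq. (11). Then $\beta_{jl}$ is a smooth function of $(\nu_j,\nu_l)$, so $\det\beta=O(\Delta^2)$. The two denominators in Eq. (14) are generically of order $\Delta$ and agree to that order. Hence

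$$\frac{P_{\rm off}-P_{\rm on}}{P_{\rm on}-p_1}=O(\Delta),$$

and the closure predicts a narrow window.

**Result 3.** Suppose $B\ne0$ at the stationary point, and let $I_c=(p_2-p_1)\chi_p''/|B|$. For small $\Delta$, and throughout the range $I=O(h)$, the exact equations behave as follows, with $I_c$ accurate to relative order $\Delta$.

- If $B>0$, neither mode can lase alone for any $I>I_c$.
- If $B<0$, mode 2 never grows in the presence of mode 1. For $I>I_c$, mode 1 does not grow in the presence of mode 2 either.

*Derivation.* Put $\delta=\nu_j-\nu_l$ and $Y=\mathcal T(\nu_j,\nu_l)\rho_p$. Both frequencies are transparent, so Eq. (B1) gives $\operatorname{tr}\hat nY=i\delta\chi_\nu+O(\delta^2)$. Therefore

$$(-i\delta-\mathcal L_0)^{-1}Y=-\chi_\nu(\rho_e-\rho_g)+\varrho+O(\delta).$$

The second term of Eq. (11) tends to $\chi_3-\chi_p\chi_\nu$, whose imaginary part is $B$. Thus $\beta_{jl}-\beta_{ll}=-B/\chi_p''+O(\Delta)$ for both choices of $j\ne l$. Equation (13) becomes

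$$\lambda_{j|l}\simeq g_j\big(p_l-p_j+BI/\chi_p''\big),$$

and both statements follow. ∎

## IV. Large high-finesse cavities

In Ref. [12], $\kappa$ and $\Gamma_{\uparrow,\downarrow}$ are about two orders of magnitude below the vibrational and dephasing rates. We therefore consider $\kappa,\Gamma_0\to0$ at fixed intensity, together with $L\to\infty$. In this lossless limit a stationary molecule absorbs no net light, so $F(I,\mu)$ is real.

### A. Arbitrary intensity

Define the interaction shift and a friction coefficient by

$$U=I\,\partial_IF,\qquad \eta=\operatorname{Im}\partial_\delta\Pi_{11}(0).$$

**Result 4.** Consider plane-wave states that approach a lossless state with $I>0$ as $\kappa,\Gamma_0\to0$ and $L\to\infty$. Assume $\omega_k+2|U|<\omega_{\max}$. If

$$\eta\ne0\qquad\text{and}\qquad \omega_k-\omega_0>U/2,\tag{15}$$

then these states are eventually unstable, with a growth rate bounded away from zero. This holds for every $\Omega$ and $I$, and for either sign of $\eta$.

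*Derivation.* Write $\Pi_{11}=U+a\delta+O(\delta^2)$ and $\Pi_{12}=U+c\delta+O(\delta^2)$. We first relate $a$ and $c$.

Commuting $[\hat n,\,\cdot\,]$ through $\mathcal D\rho_s=0$ gives

$$\sqrt I(\mathcal V_+-\mathcal V_-)\rho_s=-\mathcal D[\hat n,\rho_s].$$

Differentiating $\mathcal D\rho_s=0$ gives $\mathcal D\,\partial_\mu\rho_s=-i[\hat n,\rho_s]$. For $u=-v=1$, Eq. (9) is therefore solved by

$$\sqrt I\,r=[\hat n,\rho_s]+\delta\,\partial_\mu\rho_s+O(\delta^2).$$

Taking the trace with $\Omega\sigma^-$ shows that $a-c=\partial_\mu F$. This is real, so $\operatorname{Im}a=\operatorname{Im}c=\eta$.

Let $\epsilon_q=q^2/2m$, and let $\vartheta$ be the angle between $\mathbf q$ and $\mathbf k$. Expanding Eq. (7) as $D=D_0+D_1\delta+O(\delta^2)$ gives

$$
D_0=\epsilon_q\big[\epsilon_q+2U-4(\omega_k-\omega_0)\cos^2\vartheta\big],\qquad \operatorname{Im}D_1=2\eta\,\epsilon_q .\tag{16}
$$

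Under Eq. (15), $D_0$ changes sign at some $\mathbf q\ne0$ with both $\mathbf k\pm\mathbf q$ inside the band. For $U\ge0$ this $q$ can be made arbitrarily small by the choice of $\vartheta$. For $U<0$, take $\vartheta=\pi/2$ and $\epsilon_q=2|U|$.

At that point $D_1\neq0$, so nearby there is a simple root with

$$\operatorname{Im}\delta=\frac{2\eta\epsilon_q}{|D_1|^2}\,D_0+O(D_0^2).$$

This is positive on one side of the sign change. The root depends continuously on $\mathbf q$, $\kappa$, $\Gamma_{\uparrow,\downarrow}$ and the state, and the allowed wave vectors become dense as $L\to\infty$. ∎

For $U>0$, the second inequality in Eq. (15) is $k/m>\sqrt{U/m}$. This is the Landau condition, found with phenomenological relaxation in Refs. [7,8]. Here it follows from the molecular master equation, without detailed balance.

The function $\eta(I,\mu)$ is real analytic for $I>0$. Differentiating Eq. (B3) at $\kappa=\Gamma_0=0$ gives

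$$\lim_{I\to0}\eta=\tfrac12\big(\chi_\nu''-\alpha B/\chi_p''\big).\tag{17}$$

For Eq. (5) at $\mu=\varepsilon$, one has $\alpha=0$ and $\chi_\nu''<0$ for every $S>0$. Whenever Eq. (17) is nonzero at one frequency, the exceptional set $\eta=0$ consists at most of curves and points in the $(I,\mu)$ plane.

### B. Low intensity

Result 4 leaves open the set $\eta=0$, the bottom of the band, and standing-wave patterns. At low intensity all three can be excluded.

In the lossless linear problem, a mode $\omega$ obeys $\nu-\omega=\chi(\nu,p)$. We say it is at threshold if this equation has a real root, and has gain if it has a root with $\operatorname{Im}\nu>0$. We make two assumptions.

- **(a)** $\alpha B\ne0$ at each stationary point of $p_T$ in the bounded range of possible lasing frequencies.
- **(b)** Whenever an edge of the band is at threshold, some mode in the band has gain.

Assumption (b) says that the lowest threshold lies inside the band, as it does when lasing starts on a vibronic sideband at $k\neq0$.

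**Result 5.** Assume (a) and (b), and fix a spatial period cell. There is an $I_0>0$ with the following property. For any $0<I_1<I_0$, if $\kappa$ and $\Gamma_0$ are small enough and $L$ is large enough, then every plane wave, and every monochromatic state with that cell, whose mean intensity lies in $[I_1,I_0]$ is unstable.

Appendix C verifies the assumptions for sufficiently small $S$ and $n_b$, at any $\Omega,\Gamma_z,\gamma_v,\omega_v$, when the band contains the threshold minimum in its interior.

*Derivation.* We first work in the lossless limit, with a continuous Bloch vector. Suppose there are stable states with mean intensity $h\to0$. The frequencies $\mu$ are bounded because $\chi$ is bounded. Along a subsequence, $\mu$ converges and $E/\sqrt h$ tends to a nonzero trigonometric polynomial $\psi=\sqrt w\,e^{i\theta}$, with $\langle w\rangle=1$.

At each point where $E\neq0$, Eq. (6) gives $\rho_z=\rho_{p_T(\mu)}+O(h)$. The field equation then confines $\psi$ to the shell

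$$\omega_k=\omega_*\equiv\mu-\chi(\mu,p_T(\mu)).$$

The linearized problem for each Bloch vector has finitely many field components. Its local coefficients are given by Eq. (8), with factors $e^{\pm2i\theta}$ on the off-diagonal entries.

*Step 1: reduction to a stationary point of $p_T$.* For fixed $\operatorname{Im}\delta>0$, the grating terms vanish as $h\to0$. If the linear problem at $p_T(\mu)$ has a mode with gain, Hurwitz's theorem therefore gives a growing root at small $h$.

By (b), this happens if $\omega_*$ is a band edge. It also happens for interior $\omega_*$ if $\chi_\nu''\ne0$, because

$$\nu\simeq\mu+\frac{\omega-\omega_*}{1-\chi_\nu}$$

then has positive imaginary part on one side of $\omega_*$. So we may assume that $\omega_*$ is interior and $\chi_\nu$ is real.

*Step 2: the limiting dispersion relation.* Put $\delta=hz$ with $\operatorname{Im}z>0$. By Eq. (B3), $\Pi_{ij}/h\to\pi_{ij}$, where

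$$
\pi_{12}=wf+\frac{cz}{1-iz/(2w\chi_p'')},\qquad \pi_{11}=\chi_\nu z+\pi_{12}.\tag{18}
$$

Here $f=\chi_3'-\alpha\chi_3''$ is real and $c=(1-i\alpha)B/(2\chi_p'')$. By (a), $\eta=\operatorname{Im}c\ne0$.

Choose a probe $\mathbf k'$ near the shell, with $\omega_{k'}-\mu+\langle F\rangle=h\xi$ for any prescribed real $\xi$. For a periodic pattern, choose its direction so that no component $\pm\mathbf k'+\mathbf G$ lies on the shell for a nonzero reciprocal vector $\mathbf G$. This excludes only finitely many directions. The off-shell components are detuned by $O(1)$ and coupled by $O(h)$, so they contribute $O(h^2)$. The limiting determinant is

$$
d=(\xi-z+\langle\pi_{11}\rangle)(\xi+z+\langle\pi_{22}\rangle)-\langle e^{2i\theta}\pi_{12}\rangle\langle e^{-2i\theta}\pi_{21}\rangle .\tag{19}
$$

For a plane wave we take $\mathbf k'\simeq-\mathbf k$. The idler, near $3\mathbf k$, is off shell, and only the first bracket remains.

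*Step 3: a growing root.* The denominator in Eq. (18) has modulus at least one. It tends to one almost everywhere as $z\to0$. By dominated convergence,

$$\langle\pi_{11}\rangle=f+az+o(z),\qquad \langle e^{2i\theta}\pi_{12}\rangle=M_1+M_0cz+o(z),$$

where $a=\chi_\nu+c$, $M_1=f\langle\psi^2\rangle$ and $M_0=\langle e^{2i\theta}\rangle$. Set $\zeta=\xi+f$. In each of three cases we rescale $z=tz_1$, let $t\to0^+$, and choose a real constant $e$.

1. *Plane wave.* With $\zeta=te$, the root is $z_1=e/(1-a)$. It is nonreal, since $\operatorname{Im}a=\eta$.

2. *Pattern with $M_1\ne0$.* The quantity $C=\eta\zeta_0-\operatorname{Im}(M_1^*M_0c)$ is nonzero for at least one of $\zeta_0=\pm|M_1|$. With $\zeta=\zeta_0+te$, we find $d/t\to2\zeta_0e+2iCz_1$. The root is $z_1=i\zeta_0e/C$.

3. *Pattern with $M_1=0$.* With $\zeta=te$, we find $d/t^2\to e^2+2i\eta ez_1+Rz_1^2$, where $R=|M_0c|^2-|1-a|^2$ is real. If $R\ne0$, the roots sum to $-2i\eta e/R$. If $R=0$, the root is $ie/(2\eta)$.

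In every case one sign of $e$ gives a root with $\operatorname{Im}z_1>0$. Hurwitz's theorem gives a growing root of Eq. (19) for some $t>0$, and then of the full problem for small $h$. This contradiction establishes $I_0$.

*Step 4: finite losses and size.* The lossless states with mean intensity in $[I_1,I_0]$ form a compact set. For $\operatorname{Im}\delta>0$ the local responses are bounded, and they are continuous in the parameters wherever $E\ne0$. The growing roots therefore persist for small $\kappa$ and $\Gamma_0$, and for a sufficiently dense set of Bloch vectors. ∎

By the last of Eqs. (6), at fixed $\kappa/\Gamma_0$ this range of intensities corresponds in general to a pump interval that stays finite as the losses vanish. The closure misses the effect because it gives $\pi_{11}=\chi_\nu z$ and $\pi_{12}=0$, which have only real roots.

## V. Cavities with larger losses

Suppose first that $\kappa$, $\Gamma_0$ and $I$ are all of order $h\to0$, with $Lh\to\infty$. Take a plane wave inside the band, at a stationary point of $p_T$ with $\chi_\nu<1$. For real $\delta=O(h)$, Eq. (B3) gives the excess gain

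$$
\operatorname{Im}\Pi_{11}=IB-I\chi_p''\kappa_e\frac{\Gamma_t+\alpha\delta}{\Gamma_t^2+\delta^2},\tag{20}
$$

where $\Gamma_t=\Gamma_0+2I\chi_p''$ and $\kappa_e=\kappa-\chi_\nu\Gamma_0+2BI$. The second term has the asymmetric shape found by Bogatov *et al.* [2].

If Eq. (20) is positive at some $\delta$, then $\operatorname{Im}(\delta-\Pi_{11})$ is negative there. In the limiting expression it tends to $+\infty$ as $\operatorname{Im}\delta\to\infty$, so it vanishes at a point of the upper half plane. The real value of $\delta-\Pi_{11}$ at that point is the detuning $\xi_+$ of a growing mode near $-\mathbf k$. Maximizing Eq. (20) shows that the state is unstable whenever

$$
2B\Gamma_t+\chi_p''\Big(|\kappa_e|\sqrt{1+\alpha^2}-\kappa_e\Big)>0 .\tag{21}
$$

For weak vibronic coupling, $B>0$ at the threshold minimum (Appendix C). Equation (21) then holds for all ratios of $\kappa$, $\Gamma_0$ and $I$.

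In most organic cavities photons decay much faster than excitons. To describe this case, fix $\kappa$ and $L$, and let $\Gamma_0\to0$ at a fixed $P$ above threshold, so that $I$ is of order $\Gamma_0$. Every mode $\mathbf k\ne0$ has a degenerate partner $-\mathbf k$, for which $\xi_+=0$ and the idler is off resonance. For $\delta$ of order $\sqrt I$, Eqs. (7) and (B3) give

$$
\delta^2\simeq-\frac{i\kappa I\chi_p}{1-\chi_\nu}.\tag{22}
$$

If $\operatorname{Re}[\chi_p/(1-\chi_\nu)]\neq0$, one root grows. Finite-momentum plane waves are then unstable in a cavity of any size, whatever the value of $B$. This is the vibronic counterpart of the known instability of detuned class-B ring lasers [16].

## VI. Discussion

Equation (7) replaces the numerical switching rules of Ref. [12] by one criterion, exact as $N\to\infty$. Slope efficiency and eigenmode shifts are contained in it, alongside the grating contribution. That contribution changes the outcome qualitatively for adjacent modes and in large cavities.

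This affects the reading of time-integrated spectra. Several peaks need not indicate a transient switch or a finely tuned pump, because the single-frequency states may all be unstable. In a cavity with two adjacent modes, sweeping the pump up and down would distinguish the two signs of $B$ through the presence or absence of hysteresis.

The results have the following limits.

- They concern linear stability, and do not identify the state reached after the instability. Result 5 does not cover aperiodic patterns.
- Results 2 and 3 describe the competition between two given frequencies. A third mode may destabilize either state.
- The limit $N\to\infty$ is taken first, so the number of modes must be small compared with $N$. Disorder and exciton diffusion are absent, as in Ref. [12].
- We have proved assumption (a) only for small $S$ and $n_b$. For another molecule it requires evaluating Eq. (4), which we have not done for the value $S=0.1$ of Ref. [12].

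The nine-mode calculations of Ref. [12] need not lie in the asymptotic regimes of Sections III–V. Result 1 applies to their parameters without further approximation.

## Appendix A: The limit of many molecules

Exactness of mean-field dynamics is known for related models [17,18]. We give the short argument for Eq. (1).

Start from coherent photon states and a product of molecular states. Work in the Heisenberg–Langevin picture, with the state norm $\|X\|=\langle X^\dagger X\rangle^{1/2}$. Let $E_{\mathbf k}$ and $\rho_n$ solve Eq. (2), with the average taken over the actual positions. Define

$$d_{\mathbf k}=\frac{a_{\mathbf k}}{\sqrt N}-E_{\mathbf k},\qquad X_{\mathbf k}=\frac1N\sum_ne^{-i\mathbf k\cdot\mathbf r_n}\big(\sigma_n^--\operatorname{tr}\sigma^-\rho_n\big).$$

Both $d_{\mathbf k}(0)$ and the cavity input noise annihilate the initial state. Hence $\|d_{\mathbf k}(t)\|\le\Omega\int_0^t\|X_{\mathbf k}\|\,dt'$.

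To bound $X_{\mathbf k}(t)$, propagate $e^{-i\mathbf k\cdot\mathbf r_n}\sigma^-$ backwards from $t$ with the adjoint mean-field evolution of molecule $n$. This map is unital and completely positive, so the resulting matrices $f_n(t')$ have operator norm at most one. The operator $N^{-1}\sum_n(f_n-\operatorname{tr}f_n\rho_n)$ then has three contributions.

1. Its initial norm is at most $N^{-1/2}$.
2. The independent molecular noises contribute $O(\sqrt{t/N})$, by the Itô isometry.
3. The only remaining drift couples bounded molecular operators to $d_{\mathbf l}$ and $d_{\mathbf l}^\dagger$. Its norm is at most $2\Omega\sum_{\mathbf l}(2\|d_{\mathbf l}\|+N^{-1/2})$.

Grönwall's inequality gives $\|d_{\mathbf k}\|+\|X_{\mathbf k}\|\le Ce^{Ct}/\sqrt N$, with $C$ independent of $N$. For uniformly distributed positions, the sum over molecules converges to the spatial average in Eq. (2).

## Appendix B: Low-intensity expansion

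From Eq. (3), $[\hat n,\sigma^\pm]=\pm\sigma^\pm$ and the form of $\mathcal L$, we have

$$
\operatorname{tr}[\hat n\mathcal T(\nu,\nu')X]=i\big[\chi(\nu;X)-\chi(\nu'^*;X^\dagger)^*\big],\qquad
\operatorname{tr}(\hat n\mathcal LX)=-\Gamma_0\operatorname{tr}(\hat nX).\tag{B1}
$$

The second identity is for traceless $X$.

Let $I+\Gamma_0=O(h)$, put $\bar h=h+|\delta|$, and suppose that $|\Gamma_t-i\delta|$ is at least of order $\bar h$. This includes $\delta=hz$ with $\operatorname{Im}z>0$, even near a node of the field. Equation (6) gives $\rho_z=\rho_p+O(h)$.

We solve $\mathcal MX=\mathcal T(\mu+\delta,\mu)\rho_z$ by writing $X=y(\rho_e-\rho_g)+\mathcal QX$. Applying $\mathcal Q$ gives

$$\mathcal QX=\varrho(\mu)+O(\bar h+h|y|).$$

Taking the trace with $\hat n$, and using Eq. (B1) and $2\operatorname{Im}F=\kappa$, gives

$$
(\Gamma_t-i\delta)y+2I\chi_3''=-\kappa+i\delta\chi_\nu+O\big(\bar h^2+h\bar h|y|\big).\tag{B2}
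$$

Substitution in Eq. (8) yields

$$
\Pi_{11}=\delta\chi_\nu+I\left[\chi_3+\chi_p\,\frac{i\delta\chi_\nu-\kappa-2I\chi_3''}{\Gamma_t-i\delta}\right]+O\big(\bar h^2+h\bar h|y|\big).\tag{B3}
$$

For $\Pi_{12}$, the same calculation omits the first term and replaces $\chi_\nu$ by $\chi_\nu^*$ in the fraction.

When $\kappa,\delta=O(h)$, we have $y=O(1)$ and the error is $O(h^2)$. When $\kappa$ is fixed and $\delta\sim\sqrt h$, the error is $O(h)$ and the leading terms are of order $\sqrt h$.

## Appendix C: Weak vibronic coupling

Set $\Gamma_0=n_b=0$, and write

$$x=\mu-\varepsilon,\quad g=\Omega\sqrt I,\quad \Gamma=2\Gamma_z,\quad W=\gamma_v/2+i\omega_v,\quad \Lambda=\Gamma+W .$$

At $S=0$ the driven stationary state is the maximally mixed electronic state times the vibrational vacuum. Hence $C_i=\langle b\sigma^i\rangle=O(\sqrt S)$ and $s_i=\langle\sigma^i\rangle=O(S)$. To these orders, for any $N_v\geq2$, the stationary equations are

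$$
\begin{gathered}
\Lambda C_x=xC_y,\qquad \Lambda C_y=-xC_x-2gC_z,\qquad W(C_z+\sqrt S)=2gC_y,\\
s_y=0,\qquad \Gamma s_x=-4\sqrt S\operatorname{Im}(WC_y),\qquad 2gs_z=-xs_x+4\sqrt S\operatorname{Im}(WC_x).
\end{gathered}
$$

With $Q=W(\Lambda^2+x^2)+4g^2\Lambda$, the first line gives $C_y=2g\sqrt S\,W\Lambda/Q$. Using $F=\Omega^2s_x/2g$ and $p=(1+s_z)/2$, we obtain, at any intensity and up to $O(S^2)$,

$$
F=-\frac{4S\Omega^2}{\Gamma}\operatorname{Im}\frac{W^2\Lambda}{Q},\qquad
p=\frac12+\frac{2Sx}{\Gamma}\operatorname{Im}\frac{W^2(\Lambda+\Gamma)}{Q}.\tag{C1}
$$

For any $S$, the lossless state satisfies $F=\chi(\mu,p)+I\chi_3+O(I^2)$ and $\operatorname{Im}F=0$. At $I=0$ this gives $\chi_3''=-\chi_p''\,\partial_Ip$. At a stationary point of $p_T$ it also gives $\partial_\mu F=\chi_\nu$. Thus, at such a point,

$$B=-\chi_p''(\partial_Ip+\partial_\mu F).$$

Put $t=x^2$, $\ell=|\Lambda|^2$, $\Gamma_1=\operatorname{Re}\Lambda$, and $J=|\Lambda^2+t|^2=(t-\ell)^2+4\Gamma_1^2t$. Equation (C1) then gives

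$$
p_T-\frac12=\frac{4S\omega_v\Gamma_1}{\Gamma}\,\frac{x(\Gamma^2+t)}{J},\qquad
B=16S\Omega^2\chi_p''\,\omega_v\,x\,\frac{(t-\ell)^2-4\Gamma_1^2\ell}{J^2}.\tag{C2}
$$

A stationary point of $p_T$ has $x\ne0$ and satisfies

$$2(t^2-\ell^2)=J\,\frac{t-\Gamma^2}{t+\Gamma^2},$$

so $2|t^2-\ell^2|<J$. There are two cases.

- If $t\ge\ell$, the inequality reads $(t-\ell)(t+3\ell)<4\Gamma_1^2t$. Since $\Gamma_1^2<\ell$, it implies $t<3\ell$, and hence $t-\ell<2\Gamma_1^2$.
- If $t<\ell$, it reads $(\ell-t)(\ell+3t)<4\Gamma_1^2t$, and hence $\ell-t<\Gamma_1^2$.

In both cases $(t-\ell)^2<4\Gamma_1^2\ell$, so $B$ has the sign of $-x$. Also $\alpha=-x/\Gamma+O(S)$. Therefore $\alpha B>0$ at every stationary point, and $B>0$ at the minimum of $p_T$, which lies at $x<0$.

The functions $(p_T-\tfrac12)/S$ and $B/S$ are smooth near $S=n_b=0$. The strict inequalities thus persist for small positive $S$ and $n_b$ on any bounded frequency range. This proves (a).

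Finally, when a band edge is at threshold, $p=\tfrac12+O(S)$ and $\chi=O(S)$. A mode $\omega$ then grows at the rate

$$\chi_p''\,[p_T(\omega_{\rm edge})-p_T(\omega)]+O(S^2).$$

If the minimum of the function $p_T$ in Eq. (C2) lies inside the band and below both edge values, this rate is positive near the minimum. This proves (b).
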